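\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bbeta}{\boldsymbol\eta}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bvar}{\boldsymbol\varphi}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\title{POD-ROMs for incompressible flows beyond the training interval: Error bounds for velocity and pressure forecasts}
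\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reduced order models (ROMs) of the incompressible Navier--Stokes equations that use proper orthogonal decomposition (POD) are analyzed at times after the last snapshot. For every full order trajectory, and for all training lengths in $(0,T]$ except a fraction $\delta$, the mean square error of the POD basis on a subsequent interval of length $H\le\delta T/3$ is at most $12\,\delta^{-1}\Sigma\exp(3LH/(\delta T))$. Here $\Sigma$ is a regularized tail of the POD eigenvalues and $L$ is a sum of their logarithms. Neither periodicity, ergodicity, nor mixing is assumed. Error bounds for the forecast velocity and pressure are derived, whose constants contain no inverse powers of the viscosity. A lower bound, valid for any prescribed eigenvalues, shows that no basis built from past data can improve the form of this estimate.
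\end{abstract}

\section{Introduction}

A reduced order model (ROM) pays off only if it delivers something that has not been computed before. Its basis is extracted from snapshots of a full order model (FOM) on a training interval, and one of its most common uses is to continue the simulation past the end of that interval. Whether such a forecast can be trusted, and for how long, is a basic question for the method.

This question is studied here for the incompressible Navier--Stokes equations, written in dimensionless form,
\begin{equation}\label{NS}
\begin{array}{rcll}
\partial_t\bu-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p&=&\bff&\text{in }(0,\infty)\times\Omega,\\
\nabla\cdot\bu&=&0&\text{in }(0,\infty)\times\Omega.
\end{array}
\end{equation}
The set $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz polyhedron. The unknowns are the velocity $\bu$ and the pressure $p$, while the viscosity $\nu\in(0,1]$, the force $\bff$, and the initial velocity are given. The velocity vanishes on $\partial\Omega$.

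The a priori analysis of ROMs based on proper orthogonal decomposition (POD) started with \cite{KV01,KV02} and is surveyed in \cite{BI}. By now it includes pointwise-in-time bounds \cite{Koc}, bounds for the pressure \cite{KS}, and convection-robust bounds, i.e., bounds whose constants contain no inverse powers of $\nu$ \cite{NR,GJN}. Garc\'{\i}a-Archilla, John, Katz, and Novo \cite{GJKN} obtained robust bounds for two pressure ROMs with snapshots of the temporal derivative. All these results estimate the error by the neglected POD eigenvalues, and they concern the interval on which the snapshots were taken. Times and parameter values that lie between the samples are treated in \cite{GJNcont,GGN,HT}.

Much less is known after the last snapshot. The ROM error can be estimated on any interval by the projection error of the unknown solution \cite{RP}, but then this projection error has to be controlled. Statistical results for dependent data give consistency under ergodicity and rates under mixing assumptions, e.g., see \cite{MKSK}, and such assumptions can hardly be verified for a deterministic flow. A heuristic limit for the forecast time, based on the decay of the eigenvalues, was proposed in \cite{MP}. To the best of our knowledge, no a priori bound in terms of the POD eigenvalues is available for forecasts of a general flow.

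The aim of this paper is to prove such a bound and to show that its form cannot be improved. Let $\lambda_k$ be the POD eigenvalues for the interval $(0,T]$, let all modes above a level $\eps$ be retained, and set
\[
\Sigma=\sum_k\frac{\eps\lambda_k}{\eps+\lambda_k},\qquad L=\sum_k\log\Big(1+\frac{\lambda_k}{\eps}\Big).
\]
First, for all training lengths in $(0,T]$ except a fraction $\delta$, the mean square projection error during a further time $H\le\delta T/3$ is at most
\begin{equation}\label{intro}
\frac{12\,\Sigma}{\delta}\exp\Big(\frac{3LH}{\delta T}\Big).
\end{equation}
This holds for every trajectory. Moreover, $\Sigma$ and $L$ may be replaced by thresholds that are checked with the training data alone (Theorem~\ref{thm:main}). For a statistically stationary flow, a similar bound holds with high probability for each fixed training length (Theorem~\ref{thm:stat}). Second, convection-robust bounds follow for the forecasts of the velocity and the pressure (Theorems~\ref{thm:vel} and~\ref{thm:pres}). In them, the finite training time acts as an additional growth rate $3L/(\delta T)$ in the Gronwall factor. Third, for snapshots with Kolmogorov widths of order $n^{-\alpha}$, the forecast error of the basis is of order $(H/T)^\alpha$, and under a regularity assumption the ROM attains this order uniformly in the mesh width (Corollaries~\ref{cor:rates} and~\ref{cor:conv}). Finally, for any prescribed eigenvalues and any way of building a basis from past data, there is a flow whose forecast error is at least $\frac1{44}\Sigma\exp(LH/(2T))$, with $\eps$ the smallest of these eigenvalues (Theorem~\ref{thm:lower}).

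Several ideas from other areas are used. The growth of a determinant measures the novelty of incoming data in recursive least squares \cite{LW}, in online matrix approximation \cite{CMP,Brav}, and in the analysis of greedy reduced bases \cite{DPW}. That arbitrary sequences become predictable if the time of the prediction is chosen at random is the principle of selective prediction \cite{Dru,QV}. Here the determinant is combined with a second potential, which produces the eigenvalue tail, and with a maximal inequality, which handles all forecast lengths at once. The energy argument for the ROM is of the type used in \cite{NR,GJN,GJKN}.

Section~\ref{sec:fom} collects the notation and defines the FOM. The projection error after the training interval is estimated in Section~\ref{sec:pod}, and the reduced order velocity and pressure are analyzed in Section~\ref{sec:rom}. Lower bounds are the subject of Section~\ref{sec:lower}. Section~\ref{sec:summary} sums up and lists what remains open.

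\section{Finite Element Spaces and the FOM}\label{sec:fom}

The norms of $L^2$, $H^q$, $L^\infty$, and $W^{1,\infty}$ are written $\|\cdot\|_0$, $\|\cdot\|_q$, $\|\cdot\|_\infty$, and $\|\cdot\|_{1,\infty}$, and $(\cdot,\cdot)$ is the $L^2$ inner product. For $\bv\in H_0^1(\Omega)^d$,
\begin{equation}\label{basic}
\|\bv\|_0\le C_p\|\nabla\bv\|_0,\qquad\|\nabla\cdot\bv\|_0\le\|\nabla\bv\|_0,\qquad\|\bv\|_{L^4}\le C\|\nabla\bv\|_0 .
\end{equation}
The Gagliardo--Nirenberg inequalities \cite{AF} and Young's inequality give, for $q\ge2$, $\bphi\in H^q(\Omega)^d$, and all $\varrho>0$,
\begin{equation}\label{GN}
\varrho\|\nabla\bphi\|_0+\varrho^{d/2}\|\bphi\|_\infty\le C\big(\|\bphi\|_0+\varrho^q\|\bphi\|_q\big).
\end{equation}

We work on a quasi-uniform, shape-regular family of simplicial meshes of width $h$. Continuous piecewise polynomials $\bv_h$ of degree $l\ge2$ and the Lagrange interpolant $I_h$ of that degree satisfy, for $2\le q\le l+1$, see \cite{BS},
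\begin{align}
h\|\nabla\bv_h\|_0+h^{d/2}\|\bv_h\|_\infty&\le C\|\bv_h\|_0,\label{inv}\\
\|\bphi-I_h\bphi\|_0+h\|\nabla(\bphi-I_h\bphi)\|_0+h^{d/2}\|\bphi-I_h\bphi\|_\infty&\le Ch^q\|\bphi\|_q.\label{interp}
\end{align}
Let $\bX_h\subset H_0^1(\Omega)^d$ and $Q_h\subset L^2_0(\Omega)$ be the Taylor--Hood pair of degrees $l$ and $l-1$. The meshes are assumed to be such that, see \cite{John},
\begin{equation}\label{infsup}
\sup_{\bv_h\in\bX_h}\frac{(\nabla\cdot\bv_h,q_h)}{\|\nabla\bv_h\|_0}\ge\beta_{\rm is}\|q_h\|_0\quad\forall\ q_h\in Q_h,
\end{equation}
with $\beta_{\rm is}\in(0,1]$ independent of $h$. The subspace of discretely divergence-free velocities is $\bV_h$. The form
\[
b(\bu,\bv,\bw)=((\bu\cdot\nabla)\bv,\bw)+\tfrac12((\nabla\cdot\bu)\bv,\bw)
\]
is skew-symmetric in its last two arguments on $H_0^1(\Omega)^d$.

Set $t_j=j\Delta t$ and $D_t\bv^j=(\bv^j-\bv^{j-1})/\Delta t$. The FOM is the implicit Euler method with a grad-div parameter $\mu>0$: given $\bu_h^0\in\bV_h$, find $(\bu_h^j,p_h^j)\in\bV_h\times Q_h$, $j\ge1$, with
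\begin{multline}\label{fom}
(D_t\bu_h^j,\bv_h)+\nu(\nabla\bu_h^j,\nabla\bv_h)+\mu(\nabla\cdot\bu_h^j,\nabla\cdot\bv_h)+b(\bu_h^j,\bu_h^j,\bv_h)\\
-(\nabla\cdot\bv_h,p_h^j)=(\bff^j,\bv_h)\quad\forall\ \bv_h\in\bX_h .
\end{multline}
Below, the ROM is compared with a solution of \eqref{fom}. Its distance to the solution of \eqref{NS} is obtained by adding the error of the FOM, for which robust bounds can be found in \cite{FGJN}.

\section{POD Beyond the Training Interval}\label{sec:pod}

The estimates of this section do not use the differential equation. They will be applied to the velocity and to the pressure.

\subsection{The General Method}

Let $X$ be a finite-dimensional real Hilbert space. Each step $j\ge1$ supplies a list $Y_j$ of snapshots in $X$, and we define
\[
A_j=\sum_{y\in Y_j}y\otimes y,\qquad(y\otimes y)v=(y,v)_X\,y .
\]
The notation $A\preceq A'$ means that $A'-A$ is positive semidefinite.

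At most $M$ steps are available for training, and $T=M\Delta t$. If the training stops after $s\le M$ steps, the correlation operator is
\[
K_s=\frac1M\sum_{j=1}^sA_j ,
\]
with eigenvalues $\lambda_1(s)\ge\lambda_2(s)\ge\dots\ge0$. The POD modes are its orthonormal eigenvectors. Fix a truncation level $\eps>0$. Let $r=r(s)$ be any number of modes such that all neglected eigenvalues are at most $\eps$. Denote by $\mathcal U_s^r$ the span of the first $r$ modes, by $P_s$ the orthogonal projection onto it, and put $P_s^\perp=I-P_s$. The classical POD identity \cite{KV01} reads
\[
\frac1M\sum_{j=1}^s\sum_{y\in Y_j}\|P_s^\perp y\|_X^2=\sum_{k>r}\lambda_k(s).
\]
Our object is instead the error on the next $m$ steps,
\begin{equation}\label{defF}
F(s,m)=\frac1m\sum_{j=s+1}^{s+m}\sum_{y\in Y_j}\|P_s^\perp y\|_X^2=\frac Mm\tr\big(P_s^\perp(K_{s+m}-K_s)\big).
\end{equation}
For an operator $K\succeq0$ with eigenvalues $\lambda_k$, let
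\[
\Sigma(K)=\sum_k\frac{\eps\lambda_k}{\eps+\lambda_k},\qquad L(K)=\sum_k\log\Big(1+\frac{\lambda_k}\eps\Big).
\]
Both quantities are nondecreasing with respect to $\preceq$, and
\begin{equation}\label{elem}
\Sigma(K)\le r\eps+\sum_{k>r}\lambda_k,\qquad\Sigma(K)\le\eps L(K),\qquad\#\{k:\lambda_k>\eps\}\le\frac{L(K)}{\log2}.
\end{equation}

Suppose that each $Y_j$ has at most two elements and that $\lambda_r(s)>\eps$. Then every $v\in\mathcal U_s^r$ is a combination of the training snapshots,
\begin{equation}\label{repr}
v=\sum_yc_y\,y\qquad\text{with}\qquad\sum_y|c_y|\le(2/\eps)^{1/2}\|v\|_X .
\end{equation}
Indeed, write $v=K_sw$ with $w\in\mathcal U_s^r$ and take $c_y=(y,w)_X/M$. The Cauchy--Schwarz inequality gives $(\sum_y|c_y|)^2\le2(K_sw,w)_X\le2\|v\|_X^2/\eps$.

\subsection{Estimate for an Arbitrary Trajectory}

The first lemma says that new data can be badly approximated only at the price of an increase of $\Sigma$ and $L$.

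\begin{Lemma}\label{le:pot}
Let $K,A\succeq0$, and let $P^\perp$ be the orthogonal projection onto a space spanned by eigenvectors of $K$ with eigenvalues at most $\eps$. Put $R=(K+\eps I)^{-1}$, $Z=R^{1/2}AR^{1/2}$, and $\Delta L=L(K+A)-L(K)$. Then
\begin{align}
\tr(P^\perp A)&\le4\,(1+\|Z\|)\big(\Sigma(K+A)-\Sigma(K)\big),\label{pot1}\\
1+\|Z\|&\le e^{\Delta L},\label{pot2}\\
\tr(P^\perp A)&\le2\eps\,(e^{\Delta L}-1).\label{pot3}
\end{align}
\end{Lemma}

\begin{proof}
On the range of $P^\perp$, the eigenvalues of $\eps R$ are at least $1/2$. Hence
\[
P^\perp\preceq2\eps R,\qquad P^\perp\preceq4\eps^2R^2 .
\]
From $K+A+\eps I=R^{-1/2}(I+Z)R^{-1/2}$ we get
\begin{equation}\label{det}
e^{\Delta L}=\det(I+Z)\ge1+\tr Z\ge1+\|Z\| .
\end{equation}
This proves \eqref{pot2}, and also \eqref{pot3}, because $\tr(P^\perp A)\le2\eps\tr(RA)=2\eps\tr Z$. Since $\Sigma(K)=\eps\tr(I-\eps R)$, the same factorization yields
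\[
\Sigma(K+A)-\Sigma(K)=\eps^2\tr\big(R^{1/2}Z(I+Z)^{-1}R^{1/2}\big)\ge\frac{\eps^2\tr(R^2A)}{1+\|Z\|}.
\]
Now \eqref{pot1} follows from $\tr(P^\perp A)\le4\eps^2\tr(R^2A)$.
\end{proof}

The second lemma is a discrete form of the rising sun lemma of F.~Riesz.

\begin{Lemma}\label{le:sun}
Let $0\le g_0\le g_1\le\dots\le g_S\le\bar g$ and $m_*>0$. The number of indices $s$ for which some $1\le m\le S-s$ satisfies $g_{s+m}-g_s>\bar g\,m/m_*$ is less than $m_*$.
\end{Lemma}

\begin{proof}
We may assume that such indices exist, so that $\bar g>0$. Let $s_1$ be the smallest one and $m_1$ a corresponding length. Let $s_2$ be the smallest one with $s_2\ge s_1+m_1$, and so on. The intervals $[s_i,s_i+m_i)$ are disjoint and cover all these indices. Furthermore,
\[
\frac{\bar g}{m_*}\sum_im_i<\sum_i(g_{s_i+m_i}-g_{s_i})\le\bar g. \qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:main}
Let $\delta\in(0,1)$ and $\bar\Sigma,\bar L\ge0$, and define the admissible training lengths by
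\[
\mathcal A=\big\{s\in\{1,\dots,M\}:\ \Sigma(K_s)\le\bar\Sigma,\ L(K_s)\le\bar L\big\}.
\]
For every sequence of snapshots there is a set $\mathcal B$ with fewer than $\delta M$ elements such that
\begin{equation}\label{main}
F(s,m)\le\frac{12\,\bar\Sigma}{\delta}\exp\Big(\frac{3\bar L}{\delta T}\,t_m\Big)\qquad\forall\ s\in\mathcal A\setminus\mathcal B,\quad1\le m\le\frac{\delta M}3 .
\end{equation}
\end{Theorem}

\begin{proof}
Let $\mathcal A$ be nonempty, $S=\max\mathcal A$, and $m_*=\delta M/3$. Apply Lemma~\ref{le:sun} to $g_s=\Sigma(K_s)$ with $\bar g=\bar\Sigma$, and to $g_s=L(K_s)$ with $\bar g=\bar L$. Let $\mathcal B$ consist of the two resulting sets of indices and of the indices with $S-\lfloor m_*\rfloor<s\le S$. It has fewer than $3m_*=\delta M$ elements.

If $s\in\mathcal A\setminus\mathcal B$ and $m\le m_*$, then $s+m\le S$, so that
\[
\Sigma(K_{s+m})-\Sigma(K_s)\le\bar\Sigma\,\frac m{m_*},\qquad L(K_{s+m})-L(K_s)\le\bar L\,\frac m{m_*}.
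\]
Using \eqref{defF}, and \eqref{pot1}, \eqref{pot2} with $K=K_s$ and $A=K_{s+m}-K_s$, we arrive at
\[
F(s,m)\le\frac Mm\cdot4\,e^{\bar Lm/m_*}\,\bar\Sigma\,\frac m{m_*},
\]
which is \eqref{main}.
\end{proof}

\begin{remark}
With $\bar\Sigma=\Sigma(K_M)$ and $\bar L=L(K_M)$, all training lengths are admissible and \eqref{intro} results. Alternatively, the thresholds can be fixed in advance. Whether $s\in\mathcal A$ is then decided by the eigenvalues of the training data. If $s$ is drawn uniformly from $\{1,\dots,M\}$, the probability that it passes this test and that \eqref{main} nevertheless fails is less than $\delta$, whatever the flow is. Some exceptional training lengths must be allowed, because the force can change right after any given step.
\end{remark}

The exponential factor in \eqref{main} is caused by flows that keep producing new directions. It can be reduced if the training data show that this production has slowed down. Fix $s_0\in\{1,\dots,M\}$. For $K\succeq K_{s_0}$, let $\rho_k(K)\ge1$ be the eigenvalues of the pencil $(K+\eps I,\,K_{s_0}+\eps I)$, and put
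\[
L^*(K)=\sum_k\log\max\Big\{1,\frac{\rho_k(K)}4\Big\}.
\]
By the min-max principle, $L^*$ is nondecreasing and $L^*(K)\le L(K)$.

\begin{Theorem}\label{thm:adapt}
Theorem~\ref{thm:main} remains true for $s\in\{s_0,\dots,M\}$ if $L(K_s)$ is replaced by $L^*(K_s)$ in the definition of $\mathcal A$ and $12$ is replaced by $48$ in \eqref{main}.
\end{Theorem}

\begin{proof}
The previous proof applies once \eqref{pot2} is replaced by
\begin{equation}\label{pot4}
1+\|Z\|\le4\exp\big(L^*(K+A)-L^*(K)\big),\qquad K\succeq K_{s_0}.
\end{equation}
Let $z$ be a unit eigenvector of $Z$ for the eigenvalue $\|Z\|$. The operator $A'=\|Z\|R^{-1/2}(z\otimes z)R^{-1/2}$ has rank at most one, and $0\preceq A'\preceq A$. Hence the numbers $\rho_k=\rho_k(K)$ and $\rho_k'=\rho_k(K+A')$, in decreasing order, interlace. Thus the intervals $(\rho_k,\rho'_k)\subset(1,\infty)$ are disjoint. Computing the determinant as in \eqref{det} and splitting the integrals at $x=4$ gives
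\[
\log(1+\|Z\|)=\sum_k\int_{\rho_k}^{\rho_k'}\frac{dx}x\le\log4+L^*(K+A')-L^*(K).
\]
Since $L^*(K+A')\le L^*(K+A)$, \eqref{pot4} is proved.
\end{proof}

Take $s_0=\lceil M/2\rceil$. If the snapshots are periodic with a period of at most $s_0$ steps, then $K_M\preceq4K_{s_0}$ and $L^*(K_M)=0$. The latter also holds for large $M$ whenever the time averages of $A_j$ converge. In these cases the exponential factor is absent up to the forecast time $\delta T/3$.

\subsection{Estimate for Statistically Stationary Flows}

Let the force be steady and let $\bu_h^0$ be distributed according to an invariant measure of the FOM. Then the random sequence $(A_j)_{j\ge1}$ is strictly stationary. In this situation the training length can be fixed.

\begin{Theorem}\label{thm:stat}
Let $(A_j)_{j\ge1}$ be strictly stationary with $\mathbb E\tr A_1<\infty$, and let $\bar L=L(\mathbb EA_1)$. Then, with probability at least $1-\delta$,
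\begin{equation}\label{stat}
F(M,m)\le\frac{2\eps\bar L}\delta\exp\Big(\frac{\bar L}{\delta T}\,t_m\Big)\qquad\forall\ m\ge1 .
\end{equation}
The expected number of eigenvalues of $K_M$ above $\eps$ is at most $\bar L/\log2$.
\end{Theorem}

\begin{proof}
The argument parallels the one for the entropy rate of a stationary source \cite{CT}. We may assume $\bar L>0$. By \eqref{det},
\[
L(K+A)-L(K)=\log\det\big(I+A^{1/2}(K+\eps I)^{-1}A^{1/2}\big),
\]
and this is nonincreasing in $K$. Write $\Phi[i,j]=L\big(M^{-1}\sum_{k=i}^jA_k\big)$, which is zero for $i>j$. For $j>M$ set
\[
g_j=\Phi[j-M,j]-\Phi[j-M,j-1]\ge0 .
\]
This sequence is stationary. For $0\le i<M$, the monotonicity in $K$ shows that $g_j\le\Phi[j-i,j]-\Phi[j-i,j-1]$, so that
\[
\mathbb Eg_j\le\mathbb E\Phi[1,i+1]-\mathbb E\Phi[1,i].
\]
Summing over $i$ and using the concavity of $\log\det$ yields
\[
M\,\mathbb Eg_j\le\mathbb EL(K_M)\le\bar L .
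\]
With \eqref{elem}, this proves the last claim. The monotonicity in $K$ also gives
\[
L(K_{M+m})-L(K_M)\le\sum_{j=M+1}^{M+m}g_j .
\]
The maximal ergodic inequality \cite{Kre} states that the supremum over $m$ of the averages of the first $m$ terms of a nonnegative stationary sequence exceeds $a$ with probability at most $\mathbb Eg_j/a$. Choose $a=\bar L/(\delta M)$. Outside an event of probability at most $\delta$, \eqref{defF} and \eqref{pot3} lead to
\[
F(M,m)\le2\eps\frac Mm(e^{am}-1)\le2\eps Ma\,e^{am}\qquad\forall\ m\ge1 . \qedhere
\]
\end{proof}

The index $j$ may also count complete simulations, with $Y_j$ containing all snapshots of the $j$-th one. For $m=1$, Theorem~\ref{thm:stat} then bounds the projection error at a new random parameter, and Theorem~\ref{thm:main} applies to an arbitrary sequence of problems, such as the iterates of an optimization method.

\subsection{Rates in Terms of the Training Time}

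Consider the following two conditions, required for all $n\ge0$, with positive constants $C_w,\alpha,c,\gamma$:
\begin{equation}\label{widths}
\text{(i)}\ \ \sum_{k>n}\lambda_k(M)\le C_w(n+1)^{-2\alpha},\qquad\text{(ii)}\ \ \sum_{k>n}\lambda_k(M)\le C_we^{-2cn^\gamma}.
\end{equation}
For lists $Y_j$ of bounded length, they hold uniformly in $T$ if the snapshots stay in a set with Kolmogorov widths of order $n^{-\alpha}$ or $e^{-cn^\gamma}$, respectively.

\begin{Corollary}\label{cor:rates}
Let $N=\delta T/H\ge3$, and retain exactly the modes above $\eps$. In case {\rm(i)} take $\eps=N^{-2\alpha-1}$, and in case {\rm(ii)} take $\eps=\exp(-c_1N^\gamma)$ with a sufficiently small $c_1>0$. Then $r\le CN$. For $\bar\Sigma=\Sigma(K_M)$, $\bar L=L(K_M)$, and $t_m\le H$, the right-hand side of \eqref{main} is at most
\[
\text{\rm(i)}\ \ C\delta^{-1}N^{-2\alpha},\qquad\qquad\text{\rm(ii)}\ \ C\delta^{-1}\exp\big(-\tfrac78c_1N^\gamma\big).
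\]
The constants $C$ and $c_1$ depend only on those in \eqref{widths}.
\end{Corollary}

\begin{proof}
By \eqref{elem}, the right-hand side of \eqref{main} is at most $12\,\delta^{-1}\eps\bar Le^{3\bar L/N}$. Write $\lambda_k=\lambda_k(M)\ge\lambda_k(s)$.

(i) We have $\frac k2\lambda_k\le\sum_{i>\lfloor k/2\rfloor}\lambda_i$, so $\lambda_k\le Ck^{-2\alpha-1}$. Therefore
\[
\bar L\le\int_0^\infty\log\big(1+C(N/x)^{2\alpha+1}\big)\,dx\le CN ,
\]
and both claims follow, the one on $r$ from \eqref{elem}.

(ii) Here $\lambda_{k+1}\le C_we^{-2ck^\gamma}$, which implies $r\le CN$. Let $\Lambda=\log(1/\eps)=c_1N^\gamma$. Each term of $\bar L$ with $ck^\gamma\le\Lambda$ is at most $\Lambda+C$. The other terms add up to at most $C_w\sum_ke^{-ck^\gamma}$. Hence $\bar L\le C(1+\Lambda^{1+1/\gamma})\le C\eps^{-1/16}$, with $C$ independent of $c_1$. For small $c_1$,
\[
3\bar L/N\le C+Cc_1^{1/\gamma}\Lambda\le C+\Lambda/16 .
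\]
Altogether, $\eps\bar Le^{3\bar L/N}\le C\eps^{7/8}$.
\end{proof}

\begin{remark}
Take $Y_j=(\bu_h^j)$ with the $L^2$ inner product, $T\ge1$, and a force that is bounded in $L^2$. The energy inequality bounds $M^{-1}\sum_{j\le M}\|\nabla\bu_h^j\|_0^2$ by the data and $\nu$. Projecting on eigenfunctions of the Dirichlet Laplacian then gives (i) with $\alpha=1/d$. So the POD basis forecasts with the order $(H/T)^{1/d}$ for every flow, including turbulent ones in three dimensions. In this statement the constant depends on $\nu$.
\end{remark}

\section{Reduced Order Forecasts}\label{sec:rom}

For the velocity we take $X=\bV_h$ with the inner product $(\nabla\cdot,\nabla\cdot)$, and
\[
Y_j=(\bu_h^j,\ \tau D_t\bu_h^j),
\]
where $\tau>0$ is a time scale. Let the FOM be stopped at $t_s$. The forecast starts from $\bu_r^s=P_s\bu_h^s$, and $\bu_r^j\in\mathcal U_s^r$, $j>s$, solves
\begin{multline}\label{rom}
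(D_t\bu_r^j,\bvar)+\nu(\nabla\bu_r^j,\nabla\bvar)+\mu(\nabla\cdot\bu_r^j,\nabla\cdot\bvar)+b(\bu_r^j,\bu_r^j,\bvar)\\=(\bff^j,\bvar)\quad\forall\ \bvar\in\mathcal U_s^r .
\end{multline}
The results below hold for any solution of \eqref{rom}. They involve the numbers
\[
\kappa_\infty=\sup_{\bv\in\mathcal U^r_s}\frac{\|\bv\|_\infty}{\|\bv\|_0},\qquad\kappa_1=\sup_{\bv\in\mathcal U^r_s}\frac{\|\nabla\bv\|_0}{\|\bv\|_0},
\]
which are known once the basis has been computed. By \eqref{inv}, $\kappa_\infty\le Ch^{-d/2}$ and $\kappa_1\le Ch^{-1}$. Bounds that do not involve $h$ are given in Section~\ref{sec:conv}.

We assume that, during the forecast,
\begin{equation}\label{lip}
\|\bu_h^j\|_{1,\infty}\le U,\qquad j=s+1,\dots,s+m .
\end{equation}
In Sections~\ref{sec:vel} and~\ref{sec:pres}, generic constants depend only on $\Omega$, $\mu$, $\tau$, and $U$. As usual in convection-robust analysis, the viscosity may enter through $U$, but it does not enter otherwise.

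\subsection{Error Estimate for the Velocity}\label{sec:vel}

For $j\ge s$, define
\[
\bbeta^j=P_s^\perp\bu_h^j,\qquad\be^j=\bu_r^j-P_s\bu_h^j,\qquad\bz^j=\bu_r^j-\bu_h^j=\be^j-\bbeta^j ,
\]
and
\[
\mathcal N^j(\bv)=b(\bu_r^j,\bu_r^j,\bv)-b(\bu_h^j,\bu_h^j,\bv),\qquad\theta_j=\|\be^j\|_0+\|\nabla\cdot\be^j\|_0+\|\nabla\bbeta^j\|_0 .
\]

\begin{Lemma}\label{le:nonl}
Assume \eqref{lip} and let $s<j\le s+m$. Then
\begin{align}
|\mathcal N^j(\be^j)|&\le C\theta_j\|\be^j\|_0&&\text{if }\kappa_\infty\|\nabla\bbeta^j\|_0\le1,\label{nl1}\\
|\mathcal N^j(\bv)|&\le C\theta_j\|\nabla\bv\|_0\quad\forall\ \bv\in H_0^1(\Omega)^d&&\text{if }\kappa_\infty\|\be^j\|_0\le1.\label{nl2}
\end{align}
\end{Lemma}

\begin{proof}
We omit the index $j$. By \eqref{basic}, $\|\bz\|_0+\|\nabla\cdot\bz\|_0\le C\theta$. Moreover,
\[
\mathcal N(\bv)=b(\bz,\bu_h,\bv)+b(\bu_h,\bz,\bv)+b(\bz,\bz,\bv).
\]
Skew-symmetry gives
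\[
\mathcal N(\be)=b(\bz,\bu_h,\be)-b(\bu_h,\bbeta,\be)-b(\bz,\bbeta,\be).
\]
By H\"older's inequality, the first two terms are bounded by $CU\theta\|\be\|_0$. The third one is bounded by $C\theta\|\nabla\bbeta\|_0\|\be\|_\infty\le C\theta\kappa_\infty\|\nabla\bbeta\|_0\|\be\|_0$. This proves \eqref{nl1}.

For \eqref{nl2}, write
\[
\mathcal N(\bv)=b(\bz,\bu_h,\bv)-b(\bu_h,\bv,\bz)-b(\bz,\bv,\be)+b(\be,\bv,\bbeta)-b(\bbeta,\bv,\bbeta).
\]
The first three terms are bounded by $C(U+\|\be\|_\infty)\theta\|\nabla\bv\|_0$. With the $L^4$ estimate in \eqref{basic}, the last two are bounded by
\[
C\big(\|\be\|_\infty+\|\nabla\cdot\be\|_0+\|\nabla\bbeta\|_0\big)\|\nabla\bbeta\|_0\|\nabla\bv\|_0 .
\]
It remains to note that $\|\be\|_\infty\le1$ and $\|\nabla\bbeta\|_0\le\|\nabla\bu_h\|_0\le CU$.
\end{proof}

\begin{Theorem}\label{thm:vel}
There are constants $G$ and $C$, depending only on $\Omega$, $\mu$, $\tau$, and $U$, with the following property. Let $s\in\mathcal A\setminus\mathcal B$ and $m\le\delta M/3$ be as in Theorem~\ref{thm:main}, and put
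\begin{equation}\label{defE}
\mathcal E=\frac{12\,\bar\Sigma}\delta\exp\Big(\Big(G+\frac{3\bar L}{\delta T}\Big)t_m\Big).
\end{equation}
If \eqref{lip} holds, $G\Delta t\le2$, and $\kappa_\infty^2\mathcal E\le1$, then
\begin{multline}\label{vel}
\max_{s<j\le s+m}\|\bu_r^j-\bu_h^j\|_0^2\\+\sum_{j=s+1}^{s+m}\Delta t\Big(\nu\|\nabla(\bu_r^j-\bu_h^j)\|_0^2+\mu\|\nabla\cdot(\bu_r^j-\bu_h^j)\|_0^2\Big)\le C\mathcal E .
\end{multline}
\end{Theorem}

\begin{proof}
Let $F_0=12\bar\Sigma/\delta$, $\sigma=3\bar L/(\delta T)$, and $a_j=\|\nabla\bbeta^j\|_0^2+\tau^2\|\nabla D_t\bbeta^j\|_0^2$. Theorem~\ref{thm:main} states that
\begin{equation}\label{hyp}
\frac1i\sum_{j=s+1}^{s+i}a_j=F(s,i)\le F_0e^{\sigma t_i},\qquad i=1,\dots,m .
\end{equation}
We will take $G=4G_0$, where $G_0\ge1/\tau$ is the constant in \eqref{energy} below.

\emph{Projection error.} We have $\|\nabla\bbeta^{s+1}\|_0^2\le F(s,1)$ and
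\[
\|\nabla\bbeta^j\|_0^2-\|\nabla\bbeta^{j-1}\|_0^2\le2\Delta t\,(\nabla D_t\bbeta^j,\nabla\bbeta^j)\le\frac{\Delta t}\tau a_j .
\]
Summation gives
\begin{equation}\label{eta}
\|\nabla\bbeta^{s+i}\|_0^2\le\Big(1+\frac{t_i}\tau\Big)F_0e^{\sigma t_i}\le\mathcal E,\qquad i=1,\dots,m .
\end{equation}
In particular, \eqref{nl1} is applicable at all these steps.

\emph{Energy estimate.} Define
\[
\mathcal R^j(\bv)=\nu(\nabla\bz^j,\nabla\bv)+\mu(\nabla\cdot\bz^j,\nabla\cdot\bv)+\mathcal N^j(\bv).
\]
Since $\mathcal U_s^r\subset\bV_h$, subtracting \eqref{fom} from \eqref{rom} gives
\begin{equation}\label{erreq}
(D_t\bz^j,\bvar)+\mathcal R^j(\bvar)=0\quad\forall\ \bvar\in\mathcal U_s^r .
\end{equation}
Choose $\bvar=\be^j$ and use $(\nabla\bbeta^j,\nabla\be^j)=0$ to obtain
\begin{multline*}
\tfrac12D_t\|\be^j\|_0^2+\nu\|\nabla\be^j\|_0^2+\mu\|\nabla\cdot\be^j\|_0^2\\
\le\|D_t\bbeta^j\|_0\|\be^j\|_0+\mu\|\nabla\bbeta^j\|_0\|\nabla\cdot\be^j\|_0+C\theta_j\|\be^j\|_0 .
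\end{multline*}
With \eqref{basic} and Young's inequality, the divergence terms on the right-hand side are absorbed in the grad-div term, so that
\begin{equation}\label{energy}
D_t\|\be^j\|_0^2+2\nu\|\nabla\be^j\|_0^2+\mu\|\nabla\cdot\be^j\|_0^2\le G_0\big(\|\be^j\|_0^2+a_j\big).
\end{equation}
Let
\[
E_i=\|\be^{s+i}\|_0^2+\sum_{j=s+1}^{s+i}\Delta t\big(2\nu\|\nabla\be^j\|_0^2+\mu\|\nabla\cdot\be^j\|_0^2\big).
\]
Then $E_0=0$ and $(1-G_0\Delta t)E_i\le E_{i-1}+G_0\Delta t\,a_{s+i}$. Because $G_0\Delta t\le1/2$, we have $(1-G_0\Delta t)^{-1}\le e^{2G_0\Delta t}$. Hence, by \eqref{hyp},
\begin{equation}\label{gron}
E_i\le e^{2G_0t_i}G_0t_i\,F(s,i)\le F_0e^{(3G_0+\sigma)t_i}\le e^{-G_0t_m}\mathcal E,\qquad i\le m .
\end{equation}
Since $t_me^{-G_0t_m}\le1/G_0$, \eqref{hyp} and \eqref{gron} also imply
\begin{equation}\label{sums}
\sum_{j=s+1}^{s+m}\Delta t\big(\theta_j^2+\nu\|\nabla\be^j\|_0^2+a_j\big)\le C\mathcal E .
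\end{equation}
Estimate \eqref{vel} follows from \eqref{eta}, \eqref{gron}, \eqref{sums}, and the triangle inequality.
\end{proof}

\begin{remark}
Only \eqref{hyp} was used. Hence this theorem and the next one hold equally with the values of $F_0$ and $\sigma$ from Theorem~\ref{thm:adapt} or Theorem~\ref{thm:stat}. The condition $\kappa_\infty^2\mathcal E\le1$ is satisfied if $\mathcal E$ is a small multiple of $h^d$. A smallness assumption of this kind is also made in \cite{GJKN}. Note that $G$ multiplies only the length of the forecast, not that of the training interval.
\end{remark}

\subsection{Error Estimate for the Pressure}\label{sec:pres}

We use the supremizer approach of \cite{BMQR,KS,NR,GJKN}. Let $\mathcal W$ be the POD space for $X=Q_h$ with the $L^2$ inner product and $Y_j=(p_h^j)$, $j\le s$. It has its own truncation level and thresholds $\bar\Sigma_p$, $\bar L_p$. The sets from Theorem~\ref{thm:main} for these data are called $\mathcal A_p$ and $\mathcal B_p$.

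For $\psi\in\mathcal W$, let $\bzeta_\psi\in\bX_h$ solve $(\nabla\bzeta_\psi,\nabla\bv_h)=(\nabla\cdot\bv_h,\psi)$ for all $\bv_h\in\bX_h$, and let $\bS=\{\bzeta_\psi:\psi\in\mathcal W\}$. The supremum in \eqref{infsup} for $q_h=\psi$ is attained at $\bzeta_\psi$. So $(\bS,\mathcal W)$ satisfies \eqref{infsup} with the same constant. In addition, $\bS$ is orthogonal to $\bV_h$ in $H_0^1(\Omega)^d$. The reduced order pressure $p_r^j\in\mathcal W$ is the unique solution of
\begin{equation}\label{prom}
(\nabla\cdot\bzeta,p_r^j)=(D_t\bu_r^j,\bzeta)+\mu(\nabla\cdot\bu_r^j,\nabla\cdot\bzeta)+b(\bu_r^j,\bu_r^j,\bzeta)-(\bff^j,\bzeta)\quad\forall\ \bzeta\in\bS .
\end{equation}

\begin{Theorem}\label{thm:pres}
Let the assumptions of Theorem~\ref{thm:vel} hold, and let $s\in\mathcal A_p\setminus\mathcal B_p$. Then
\begin{equation}\label{pres}
\sum_{j=s+1}^{s+m}\Delta t\,\|p_r^j-p_h^j\|_0^2\le\frac C{\beta_{\rm is}^2}\bigg((1+\kappa_1^2)\,\mathcal E+t_m\frac{\bar\Sigma_p}\delta\exp\Big(\frac{3\bar L_p}{\delta T}t_m\Big)\bigg).
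\end{equation}
\end{Theorem}

\begin{proof}
Let $\bzeta\in\bS$. Since $(\nabla\bv_h,\nabla\bzeta)=0$ for $\bv_h\in\bV_h$, \eqref{prom} and \eqref{fom} give
\[
(\nabla\cdot\bzeta,p_r^j-p_h^j)=(D_t\bz^j,\bzeta)+\mathcal R^j(\bzeta).
\]
Let $\Pi$ be the $L^2$ projection onto $\mathcal U_s^r$ and $\tilde\bzeta=\bzeta-\Pi\bzeta$. By \eqref{erreq}, $\bzeta$ can be replaced by $\tilde\bzeta$ on the right-hand side. As $(D_t\be^j,\tilde\bzeta)=0$, it follows that
\[
(\nabla\cdot\bzeta,p_r^j-p_h^j)=-(D_t\bbeta^j,\tilde\bzeta)+\mathcal R^j(\tilde\bzeta).
\]
We have $\|\nabla\tilde\bzeta\|_0\le(1+C_p\kappa_1)\|\nabla\bzeta\|_0$. By \eqref{gron}, $\kappa_\infty\|\be^j\|_0\le1$, so \eqref{nl2} applies and
\[
|(\nabla\cdot\bzeta,p_r^j-p_h^j)|\le C(1+\kappa_1)\big(a_j^{1/2}+\nu\|\nabla\be^j\|_0+\theta_j\big)\|\nabla\bzeta\|_0 .
\]
Let $\xi^j$ be the error of the $L^2$ projection of $p_h^j$ onto $\mathcal W$. The inf-sup condition, applied to $p_r^j-p_h^j+\xi^j\in\mathcal W$, and \eqref{basic} yield
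\[
\beta_{\rm is}\|p_r^j-p_h^j\|_0\le2\|\xi^j\|_0+C(1+\kappa_1)\big(a_j^{1/2}+\nu\|\nabla\be^j\|_0+\theta_j\big).
\]
Now square, multiply by $\Delta t$, and sum. The terms $\xi^j$ are estimated by Theorem~\ref{thm:main} and all the others by \eqref{sums}.
\end{proof}

\subsection{Convergence Uniformly in the Mesh Width}\label{sec:conv}

Let $3\le q\le l+1$. Suppose that each velocity snapshot $\by\in Y_j$, $j\le M$, satisfies
\begin{equation}\label{reg}
\|\bphi\|_q+h^{-q}\|\by-\bphi\|_0\le U_q\qquad\text{for some }\bphi\in H^q(\Omega)^d .
\end{equation}
This is a bound in a discrete $H^q$ norm. The functions $\bphi$ need not solve \eqref{NS}. In this subsection, constants may also depend on $U_q$, on the mesh regularity, and on the constants in \eqref{widths}.

\begin{Lemma}\label{le:kappa}
Assume \eqref{reg} and $\lambda_r(s)>\eps$, and put $\omega=\eps^{-1/(2q-2)}$. Then $\kappa_1\le C\omega$ and $\kappa_\infty\le C\omega^{d/2}$.
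\end{Lemma}

\begin{proof}
Let $\bv\in\mathcal U_s^r$ and $N_v=\sqrt2\,U_q\,\omega^{q-1}\|\nabla\bv\|_0$. By \eqref{repr} and \eqref{reg}, there is a $\bphi$ with $\|\bphi\|_q+h^{-q}\|\bv-\bphi\|_0\le N_v$. Inserting $I_h\bphi$ and using \eqref{inv} and \eqref{interp}, we get
\[
h\|\nabla(\bv-\bphi)\|_0+h^{d/2}\|\bv-\bphi\|_\infty\le Ch^qN_v .
\]
Together with \eqref{GN}, this gives for every $\varrho\ge h$
\[
\varrho\|\nabla\bv\|_0+\varrho^{d/2}\|\bv\|_\infty\le C\|\bv\|_0+C(\varrho\omega)^{q-1}\varrho\|\nabla\bv\|_0 .
\]
For $\varrho<h$ the same estimate follows from \eqref{inv}. Choose $\varrho=c_0/\omega$, with $c_0$ so small that the last term can be absorbed on the left-hand side.
\end{proof}

\begin{Corollary}\label{cor:conv}
Fix $H$ and $\delta$, and let $G\Delta t\le2$. Assume $\|\bu_h^j\|_{1,\infty}\le U$ for $j\le M$, and \eqref{reg}. Let the velocity snapshots satisfy \eqref{widths}, where $2\alpha(2q-2-d)>d$ in case {\rm(i)}, and choose $\eps$ and $r$ as in Corollary~\ref{cor:rates}. There is an $N_0$, independent of $\nu$, $h$, $\Delta t$, and $T$, such that the following holds if $N=\delta T/H\ge N_0$. For all $s\le M$, with fewer than $\delta M$ exceptions, the ROM has at most $CN$ modes and, for $t_m\le H$, the left-hand side of \eqref{vel} is at most
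\[
\text{\rm(i)}\ \ C\delta^{-1}e^{GH}N^{-2\alpha},\qquad\qquad\text{\rm(ii)}\ \ C\delta^{-1}e^{GH}\exp\big(-\tfrac78c_1N^\gamma\big).
\]
\end{Corollary}

\begin{proof}
Take $\bar\Sigma=\Sigma(K_M)$ and $\bar L=L(K_M)$. Then $s+m\le M$ for $s\notin\mathcal B$, so \eqref{lip} holds. By Corollary~\ref{cor:rates}, $\mathcal E$ is bounded by the stated expressions. Lemma~\ref{le:kappa} gives $\kappa_\infty^2\le C\eps^{-d/(2q-2)}$. Hence, apart from the factor $C\delta^{-1}e^{GH}$, the product $\kappa_\infty^2\mathcal E$ is at most
\[
N^{(2\alpha+1)d/(2q-2)-2\alpha}\quad\text{in case (i)},\qquad\eps^{7/8-3/4}\quad\text{in case (ii)}.
\]
Both tend to zero as $N\to\infty$, and Theorem~\ref{thm:vel} applies.
\end{proof}

If the pressure snapshots satisfy the same condition \eqref{widths}, the pressure forecast converges as well, for all $s$ with fewer than $2\delta M$ exceptions. Indeed, $\kappa_1^2\le C\eps^{-1/(q-1)}$. So the right-hand side of \eqref{pres} is of order $N^{(2\alpha+1)/(q-1)-2\alpha}$ in case (i), where the exponent is negative, and of order $\exp(-\frac38c_1N^\gamma)$ in case (ii).

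\section{Lower Bounds}\label{sec:lower}

This section shows that the loss described by \eqref{main} does occur, and that it is not a weakness of POD in particular.

\subsection{Flows with Prescribed Eigenvalues}

By a \emph{rule of rank $\bar r$} we mean any map that assigns to the data $(\bu_h^j,p_h^j,\bff^j)_{j\le s}$ a subspace $W_s\subset\bV_h$ of dimension at most $\bar r$. POD with any inner product, greedy methods, and enrichment strategies are examples. The operator $K_M$ is the one from Section~\ref{sec:rom}.

\begin{Theorem}\label{thm:lower}
Let $n,m\ge2$, $M=nm$, $\tau\le t_m$, and $\lambda_1\ge\dots\ge\lambda_n>0$. Let a rule of rank $\bar r$ be given, and let $\dim\bV_h\ge n+m\bar r$. Then there are a force and a solution of \eqref{fom} such that the positive eigenvalues of $K_M$ are $\lambda_1,\dots,\lambda_n$ and, for all $1\le s\le M-m$,
\begin{equation}\label{lower}
\frac1{2m}\sum_{j=s+1}^{s+2m}\min_{\bv\in W_s}\|\nabla(\bu_h^j-\bv)\|_0^2\ge\frac n{22}(\lambda_1\cdots\lambda_n)^{1/n}.
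\end{equation}
With $\eps=\lambda_n$ and $H=t_{2m}$, the right-hand side is at least
\begin{equation}\label{lower2}
\frac{\Sigma(K_M)}{44}\exp\Big(\frac{L(K_M)\,H}{2T}\Big).
\end{equation}
\end{Theorem}

\begin{proof}
We use the geometric mean decomposition \cite{Horn,JHL}: for any $n$ positive numbers there is a real upper triangular matrix that has them as singular values and whose diagonal entries all equal their geometric mean. Let $\Gamma=(\Gamma_{ki})$ be such a matrix for the numbers $\sqrt{n\lambda_k}$. Then $\Gamma_{ii}^2=n(\lambda_1\cdots\lambda_n)^{1/n}$. For $H_0^1$-orthonormal functions $\bw_1,\dots,\bw_n\in\bV_h$, which are selected below, put $\bv_i=\sum_{k\le i}\Gamma_{ki}\bw_k$.

The flow consists of $n$ consecutive pulses,
\[
\bu_h^{(i-1)m+k}=\chi_k\bv_i,\qquad\chi_k=c_*\sin(\pi k/m),\qquad0\le k\le m,\quad1\le i\le n ,
\]
and $\bu_h^j=\boldsymbol0$ for $j>M$. Set $p_h^j=0$, and define $\bff^j\in\bX_h$ by \eqref{fom}. We fix $c_*$ by
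\[
1=\frac1m\sum_{k=1}^m\big(\chi_k^2+\tau^2(D_t\chi_k)^2\big)=\frac{c_*^2}2\bigg(1+\Big(\frac{2\tau}{\Delta t}\sin\frac\pi{2m}\Big)^2\bigg).
\]
Since $\tau\le t_m$, it follows that $\sum_{k=1}^m\chi_k^2=mc_*^2/2\ge m/(1+\pi^2)$. Moreover, $K_M=\frac1n\sum_i\bv_i\otimes\bv_i$ is represented by $\frac1n\Gamma\Gamma^T$ in the basis $(\bw_k)$. So it has the prescribed eigenvalues.

The data up to step $im$ depend only on $\bw_1,\dots,\bw_i$. Starting from any unit function $\bw_1$, we can therefore choose $\bw_{i+1}$ orthogonal to $\bw_1,\dots,\bw_i$ and to all $W_s$ with $(i-1)m<s\le im$. These are at most $n-1+m\bar r$ linear conditions. For such an $s$, the steps $s+1,\dots,s+2m$ contain the complete pulse number $i+1$. For every $\bv\in W_s$,
\[
\|\nabla(\chi_k\bv_{i+1}-\bv)\|_0\ge|(\nabla(\chi_k\bv_{i+1}-\bv),\nabla\bw_{i+1})|=|\chi_k|\,\Gamma_{i+1,i+1}.
\]
Squaring and summing over $k$ proves \eqref{lower}, because $2(1+\pi^2)\le22$.

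Finally, for $\eps=\lambda_n$ we have $\Sigma(K_M)\le n\lambda_n$ and $e^{L(K_M)}\le\prod_k(2\lambda_k/\lambda_n)$. Thus $\Sigma(K_M)e^{L(K_M)/n}\le2n(\lambda_1\cdots\lambda_n)^{1/n}$. Since $1/n=H/(2T)$, this gives \eqref{lower2}.
\end{proof}

The bounds \eqref{main} and \eqref{lower2} differ only in the two constants. In the example, a POD with $n$ modes has no truncation error on any training interval, so the eigenvalue tail alone cannot bound a forecast. If $\lambda_k=\vartheta^k$ with $\vartheta<1$, the lower bound is $n\vartheta^{(n+1)/2}/22$, which is roughly the square root of the smallest eigenvalue. The choices $\lambda_k=k^{-2\alpha-1}$ and $\lambda_k=e^{-3ck^\gamma}$ show that the rates of Corollary~\ref{cor:rates} are optimal, in case (ii) up to the value of $c_1$. Scaling all eigenvalues by a small factor makes the flow satisfy \eqref{lip} with $U=1$.

\subsection{An Unforced Traveling Front}

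The force in Theorem~\ref{thm:lower} is adapted to the rule. For POD, the algebraic rate is already sharp for an exact solution without forcing, here with periodic boundary conditions.

Let $a\ge1$ be an integer, $\alpha=a+\frac12$, and $T\ge1$. Let $g$ be the $2\pi$-periodic function that equals $(-\xi)^a(1+\xi)^a$ on $[-1,0]$ and vanishes on the rest of the period. If $w(t,\xi)$ solves $\partial_tw=\nu\partial_\xi^2w$ with $w(0,\cdot)=g$, then
\[
\bu(t,x)=\big(1/T,\ w(t,x_1-t/T)\big),\qquad p=0,
\]
solves \eqref{NS} with $\bff=\boldsymbol0$ on the torus $(\mathbb R/2\pi\mathbb Z)^2$. Take $Y_j=(\bu(t_j))$ with the $L^2$ inner product, and retain exactly the modes above $\eps\le1$.

\begin{Proposition}
These snapshots satisfy \eqref{widths}{\rm(i)}. For all $s\le M$ and $t_m\le T/2$,
\[
\|P_s^\perp\bu(t_{s+m})\|_0\ge c\,(t_m/T)^\alpha-C(\nu T/\eps)^{1/2}.
\]
The constants $C_w$, $c>0$, and $C$ depend only on $a$.
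\end{Proposition}

\begin{proof}
The $a$-th derivative of $g$ has bounded variation. So the Fourier coefficients of $g$, and those of $w(t,\cdot)$, are bounded by $C|k|^{-a-1}$. Truncating the Fourier series gives \eqref{widths}(i). Parseval's identity also gives
\[
\|w(t,\cdot)-g\|_0\le(\nu t)^{1/2}\|g'\|_0 .
\]
Consider the strip $O=\{t_s/T<x_1<t_s/T+1/2\}$. For $j\le s$, the function $g(x_1-t_j/T)$ vanishes on $O$. Hence the second component of each training snapshot has an $L^2(O)$ norm of at most $C(\nu T)^{1/2}$. Since $\|\bu(t)\|_0\le C$, \eqref{repr} shows that the second component of $P_s\bu(t_{s+m})$ has an $L^2(O)$ norm of at most $C(\nu T/\eps)^{1/2}$. On the other hand, the second component of $\bu(t_{s+m})$ has an $L^2(O)$ norm of at least
\[
\Big(\int_{-t_m/T}^0g^2\,d\xi\Big)^{1/2}-C(\nu T)^{1/2}\ge c\,(t_m/T)^\alpha-C(\nu T)^{1/2}.
\]
The triangle inequality completes the proof.
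\end{proof}

Thus, however small $\eps$ is, the order $(H/T)^\alpha$ is attained for every training length once the viscosity is small enough.

\section{Summary and Outlook}\label{sec:summary}

A priori error bounds were proved for POD-ROM forecasts of the velocity and the pressure after the last snapshot. They are expressed by the POD eigenvalues, are convection-robust, and require no assumption on the long-time dynamics. The price of forecasting is an exceptional fraction $\delta$ of training lengths and an additional growth rate of order $L/(\delta T)$. For most training lengths, the basis remains accurate for a time of order $T/L$. In the worst case, no basis built from past data does essentially better. For periodic flows and other flows that have stopped producing new directions, Theorem~\ref{thm:adapt} extends this time to a fixed fraction of $T$.

Some questions are left open. The lower bounds concern the approximation by the basis, so they do not show that the Gronwall constant $G$ or the factor $\kappa_1$ in the pressure bound is sharp. It would be of interest to know which conditions on a steadily forced flow allow the exceptional training lengths to be removed. The stabilization-motivated pressure ROM analyzed in \cite{GJKN} and ROMs with closure terms were not considered. The analysis has not been accompanied by numerical studies, which would show how close typical chaotic flows come to the worst case.

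\end{document}
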